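# Global Well-posedness of the 3d Anderson Hartree NLS from the Quadratic Form

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the global well-posedness theorem of De Vecchi, Ji and Zachhuber for the defocusing Hartree equation with white noise potential on $\mathbb T^3$, both in the domain and in the form domain of the Anderson Hamiltonian. The argument uses only the quadratic form that defines the operator and the Strichartz inequality for the Laplacian on $\mathbb R^3$. It treats all even interactions $0\le V\in L^p$, $p>6/5$, at once. This lowers the thresholds $\beta>0.733$ and $\beta>17/20$ for $V\in W^{\beta,1}$ to $\beta>1/2$, with unconditional uniqueness and an explicit algebraic growth rate.

**A.M.S. subject classification:** 35Q55, 60H17, 60H25

# 1 Introduction

This paper concerns the *Anderson Hartree NLS*

$$i\partial_tu=-\mathcal Hu+(V*|u|^2)u,\qquad u(0)=u_0,\qquad (t,x)\in\mathbb R\times\mathbb T^3. \tag{1.1}$$

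Here $\mathcal H=\Delta+\xi-\infty$ is the renormalized *Anderson Hamiltonian*, $\xi$ is spatial white noise, and the interaction $V$ is non-negative and even. A factor $\frac12$ in front of $\mathcal H$, or a change of sign of the right-hand side, is removed by rescaling $t$ and $V$.

The operator was constructed in [Lab19] and [GUZ20]. The latter work uses the exponential transform of [HL15], [DW18] and identifies the quadratic form; see also [MvZ22], [MO25]. De Vecchi, Ji and Zachhuber [DJZ25] then proved that (1.1) is globally well-posed. This is their principal theorem and the one we reprove. Their separate results on the many-body limit are not revisited.

The proof in [DJZ25] conjugates $\mathcal H$ by three successive transformations. It obtains Strichartz estimates at several regularities from decoupling [BD15] and heat semigroup bounds, in the perturbative manner of [Zac19], [MZ24]. Two fixed point arguments follow, then a modified energy in the spirit of [PTV17], and a separate treatment of bounded $V$.

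Two later works are close to ours. Mouzard and Zachhuber [MZ26] obtain unique energy solutions on $\mathbb R^3$ for $V\in W^{\beta,1}$, $\beta>1/2$, again with Strichartz estimates based on paracontrolled calculus. Mackowiak [Mac26] gives an abstract energy theory that needs no dispersion. It covers bounded and Coulomb interactions but requires $V$ to be locally square integrable, so it does not reach the singular potentials of [DJZ25].

Our simplification rests on three observations.

- **No description of the domain is needed.** One choice of test function in the quadratic form compares $\mathcal H$ with $\Delta$ (Lemma 2.2). This replaces the paracontrolled transformations.
- **One dispersive estimate suffices.** It allows a source term that is merely in $L^2$ (Proposition 3.2). Hence it applies to every finite-energy solution, without a nonlinear fixed point or a fractional Leibniz rule.
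- **The growth of $\|\partial_tu\|_{L^2}$ is non-resonant.** It is driven by $\partial_tu\otimes\partial_tu$, with no complex conjugate. One integration by parts in time gives algebraic growth (Proposition 5.3), without differentiating $V$.

The surrounding techniques are borrowed. Time intervals of frequency-dependent length, and their use for uniqueness, come from [BGT04] and [KoT03]. The compactness and time-reversal argument of Section 5.1 is classical [Caz03]. It appears for Anderson Hartree equations in [Mac26], as does the uniqueness class $L^2_tL^{2p'}_x$. Working with $\partial_tu$ in place of two space derivatives goes back to [Kat87] and is used in [GUZ20], [PTV17], [DJZ25]. The last step is a normal form [Sha85]; a similar inversion of the two-particle operator is used for pair excitations in [GM13].

## 1.1 Description of the main result

Fix a realization of the noise for which Proposition 2.1 holds. Everything below is deterministic.

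**Theorem. (Global Well-posedness)** *Let $\frac65<p\le\infty$ and let $0\le V\in L^p(\mathbb T^3)$ be even.*

a) **Strong GWP:** *For $u_0\in\mathcal D(\mathcal H)$, equation (1.1) has a unique mild solution $u\in C(\mathbb R;\mathcal D(\mathcal H))$. It belongs to $C^1(\mathbb R;L^2)$ and satisfies*
$$\|\mathcal Hu(t)\|_{L^2}\le C\big(\|\mathcal Hu_0\|_{L^2}+(1+|t|)^\gamma\big). \tag{1.2}$$
*Any $\gamma>\frac{5p}{5p-6}$ is allowed if $p<\infty$, and $\gamma=1$ if $p=\infty$. The constant depends only on the noise, $V$, $\gamma$ and a bound for $\|\sqrt{-\mathcal H}u_0\|_{L^2}$.*

b) **Energy GWP:** *For $u_0\in\mathcal D(\sqrt{-\mathcal H})$, equation (1.1) has a unique mild solution $u\in C(\mathbb R;\mathcal D(\sqrt{-\mathcal H}))$. Its mass and energy are conserved.*

*In both cases uniqueness holds on every time interval containing $0$. The solution depends continuously on $u_0$ in the respective norm, uniformly on bounded time intervals.*

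**Remark 1.1.** Bernstein's inequality gives $W^{\beta,1}=B^\beta_{1,1}\subset L^p$ whenever $3(1-\frac1p)\le\beta$. The theorem therefore applies to even $0\le V\in W^{\beta,1}+L^\infty$ for all $\beta>\frac12$, and contains the Global Well-posedness Theorem of [DJZ25]:

| | [DJZ25] | Here |
|---|---|---|
| $u_0\in\mathcal D(\mathcal H)$ | $\beta>0.733$ | $\beta>0.5$ |
| $u_0\in\mathcal D(\sqrt{-\mathcal H})$ | $\beta>0.85$ | $\beta>0.5$ |

Evenness of $V$ is assumed in [DJZ25] from the start of its Section 4, and is what makes the energy conserved. For bounded $V$, (1.2) also improves the exponential bound of [DJZ25, Theorem 5.14] to a linear one.

## 1.2 Notations

We write $\|\cdot\|_r$ for the $L^r$ norm, $r'$ for the conjugate exponent, and $(f,g)=\int f\bar g$. The Hölder–Besov spaces are $C^s=B^s_{\infty,\infty}$. We set

$$A=-\mathcal H,\qquad Q=\mathcal D(A^{1/2}),\qquad \|f\|_Q=\|A^{1/2}f\|_2,\qquad \mathcal N(f)=(V*|f|^2)f.$$

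For $K\ge1$, $P_K$ is the projection onto the Fourier modes $|k|\le K$, and $\Pi_K=\mathbf 1_{[0,K^2]}(A)$. Implicit constants may depend on the noise, on $V$ and on fixed exponents.

Given $F\in L^1_{\rm loc}(I;L^2)$, a *mild solution* of $i\partial_tu=Au+F$ is a function $u\in C(I;L^2)$ such that

$$u(t)=e^{-i(t-s)A}u(s)-i\int_s^te^{-i(t-\sigma)A}F(\sigma)\,d\sigma,\qquad s,t\in I.$$

Then $e^{itA}u(t)$ is locally absolutely continuous with derivative $-ie^{itA}F(t)$, so

$$\|u(t)\|_2^2-\|u(s)\|_2^2=2\,\mathrm{Im}\int_s^t(F,u)\,d\sigma. \tag{1.3}$$

A few textbook facts are listed in Appendix A.

# 2 The Anderson Hamiltonian on the 3D Torus

## 2.1 The quadratic form

The operator $\mathcal H$ is the norm resolvent limit of $\Delta+\xi_\delta-c_\delta$, where $\xi_\delta$ is mollified noise and $c_\delta$ are renormalization constants. As in [DJZ25], we shift it by a constant so that $A\ge1$. This only multiplies solutions by a phase. We use the following output of the construction, which can be taken as the definition of $A$.

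**Proposition 2.1.** ([GUZ20, Section 2.2]; see also [MO25, Section 3]) *Almost surely there exist real $W$ and $Z$, with $W\in C^\alpha$ and $Z\in C^{\alpha-1}$ for all $\alpha<\frac12$, such that the self-adjoint operator $A\geq 1$ satisfies*
$$Q=e^WH^1,\qquad \|e^Wv\|_Q\asymp\|v\|_{H^1},$$
*and, for $v,\psi\in H^1$,*
$$\big(A^{1/2}e^Wv,A^{1/2}e^W\psi\big)=\int e^{2W}\nabla v\cdot\nabla\bar\psi+\langle Z,v\bar\psi\rangle. \tag{2.1}$$

For smooth noise, (2.1) is an integration by parts, with $Z=-e^{2W}(\Delta W+|\nabla W|^2+\xi_\delta-c_\delta)$. Renormalization consists in choosing $W$ and $c_\delta$ so that $W$ and $Z$ have limits. Note that our $Z$ includes the weight $e^{2W}$; see Lemma 2.40 and Propositions 2.53 and 2.57 of [GUZ20].

Since $e^{\pm W}$ are bounded, $Q$ embeds continuously in $L^6$ and compactly in $L^2$. In particular, $A$ has an orthonormal eigenbasis and each $\Pi_K$ has finite rank.

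## 2.2 Comparison with the Laplacian

**Lemma 2.2.** *Let $0<\alpha<\frac12$. For $f\in\mathcal D(A)$ and $K\ge1$,*
$$\big\|P_K\big(e^{-W}Af+\Delta(e^{-W}f)\big)\big\|_2\lesssim K^{1-\alpha}\|f\|_Q+K^{-\alpha}\|Af\|_2. \tag{2.2}$$

**Proof.** Put $v=e^{-W}f$, $g=e^{-W}Af$ and $m=e^{2W}$. By (2.1),

$$\int mg\bar\psi=\int m\nabla v\cdot\nabla\bar\psi+\langle Z,v\bar\psi\rangle,\qquad\psi\in H^1.$$

We would like to divide by $m$, but $1/m$ is too rough to be part of a test function. We use instead its mollification $b$ at scale $1/K$. By (A.1),

$$\|b\|_\infty\lesssim1,\qquad\|mb-1\|_\infty\lesssim K^{-\alpha},\qquad\|\nabla b\|_\infty\lesssim K^{1-\alpha}.$$

Let $\phi=P_K\phi$ with $\|\phi\|_2=1$, so that $\|\nabla\phi\|_2\lesssim K$. The choice $\psi=b\phi$ gives

$$\int\big(g\bar\phi-\nabla v\cdot\nabla\bar\phi\big)=\int(1-mb)\big(g\bar\phi-\nabla v\cdot\nabla\bar\phi\big)+\int m\bar\phi\,\nabla v\cdot\nabla b+\langle Z,vb\bar\phi\rangle.$$

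By Cauchy–Schwarz, the two integrals on the right are $\lesssim K^{-\alpha}\|g\|_2+K^{1-\alpha}\|v\|_{H^1}$.

For the last term, write $Z=z_0+\operatorname{div}z$, where $z_0=(1-\Delta)^{-1}Z$ is bounded and $z=-\nabla z_0\in C^\alpha$. Let $z_K$ be the mollification of $z$ at scale $1/K$, and let $h=vb\bar\phi$. Then

$$|\langle Z,h\rangle|=\Big|\int(z_0+\operatorname{div}z_K)h-\int(z-z_K)\cdot\nabla h\Big|\lesssim K^{1-\alpha}\|h\|_1+K^{-\alpha}\|\nabla h\|_1\lesssim K^{1-\alpha}\|v\|_{H^1}.$$

Taking the supremum over $\phi$ proves (2.2). □

# 3 A Strichartz Estimate

The only dispersive input is Euclidean.

**Theorem 3.1.** ([KT98]) *For $f\in L^2(\mathbb R^3)$, one has $\|e^{it\Delta}f\|_{L^2(\mathbb R;L^6(\mathbb R^3))}\lesssim\|f\|_{L^2(\mathbb R^3)}$.*

Let $J$ be a compact interval and $h\in C^1(J;P_KL^2(\mathbb T^3))$. View $h$ as a periodic function on $\mathbb R^3$, and fix $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on a period cell. Then

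$$(i\partial_t+\Delta)(\chi h)=\chi(i\partial_t+\Delta)h+2\nabla\chi\cdot\nabla h+h\Delta\chi.$$

Duhamel's formula, Minkowski's inequality and Theorem 3.1 give, uniformly in $J$ and $K$,

$$\|h\|_{L^2(J;L^6(\mathbb T^3))}\lesssim\sup_J\|h\|_2+|J|\sup_J\big(\|h\|_{H^1}+\|(i\partial_t+\Delta)h\|_2\big). \tag{3.1}$$

**Proposition 3.2.** *Let $2\le q<12$, let $I$ be a compact interval with $|I|\le1$, and let $F\in C(I;L^2)$. Every mild solution of $i\partial_tu=Au+F$ on $I$ satisfies*
$$\|u\|_{L^2(I;L^q)}\lesssim\sup_I\big(\|u\|_Q+\|F\|_2\big). \tag{3.2}$$

**Proof.** We may assume that $q\ge6$ and that the supremum equals $1$. Since $q<12$, we can choose $\alpha\in(0,\frac12)$ with $\frac{1-\alpha}2<\frac3q$. For $K=1,2,4,\dots$ define

$$v=e^{-W}u,\qquad v_K=P_Ke^{-W}\Pi_Ku.$$

Proposition 2.1 gives $\|v_K\|_{H^1}\lesssim1$ and

$$\|v-v_K\|_2\le\|(1-P_K)v\|_2+\|e^{-W}(1-\Pi_K)u\|_2\lesssim K^{-1}.$$

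The function $\Pi_Ku$ is $C^1$ in time, and $\|A\Pi_Ku\|_2\le K$. By Lemma 2.2,

$$(i\partial_t+\Delta)v_K=P_K\big(e^{-W}A\Pi_Ku+\Delta(e^{-W}\Pi_Ku)\big)+P_Ke^{-W}\Pi_KF$$

has $L^2$ norm $\lesssim K^{1-\alpha}$.

Set $h_1=v_1$ and $h_K=v_K-v_{K/2}$ for $K\ge2$. Then $v=\sum_Kh_K$ in $C(I;L^2)$, $h_K=P_Kh_K$, and on $I$

$$\|h_K\|_2\lesssim K^{-1},\qquad\|h_K\|_{H^1}+\|(i\partial_t+\Delta)h_K\|_2\lesssim K^{1-\alpha}.$$

Cut $I$ into $\lceil K^{2-\alpha}\rceil$ equal intervals $J$. On each of them (3.1) gives $\|h_K\|_{L^2(J;L^6)}\lesssim K^{-1}$. Summing the squares yields $\|h_K\|_{L^2(I;L^6)}\lesssim K^{-\alpha/2}$. By Bernstein's inequality (A.2),

$$\|h_K\|_{L^2(I;L^q)}\lesssim K^{\frac{1-\alpha}2-\frac3q}.$$

The exponent is negative, so the sum over dyadic $K$ converges. As $e^W$ is bounded, (3.2) follows. □

**Remark 3.3.** The endpoint estimate is needed only for the extended range of $V$. With Strichartz's original $L^{10/3}_{t,x}$ inequality [Str77], the same proof gives $\|h_K\|_{L^{10/3}_{t,x}}\lesssim K^{3(2-\alpha)/10-1}$, and hence (3.2) for $q<\frac{60}7$. This corresponds to $\beta>\frac7{10}$, which already covers [DJZ25].

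# 4 Uniqueness of Finite-Energy Solutions

From now on $q=2p'$. The hypothesis $p>\frac65$ says exactly that $q<12$.

We need two consequences of the Hölder–Young inequality (A.3). First, use it with $V\in L^{6/5}$ and three factors in $L^{9/2}$, together with $\|f\|_{9/2}\le\|f\|_2^{1/6}\|f\|_6^{5/6}$. For $\|f\|_Q,\|g\|_Q\le R$ this gives

$$\|\mathcal N(f)\|_2\lesssim R^3,\qquad\|\mathcal N(f)-\mathcal N(g)\|_2\lesssim_R\|f-g\|_2^{1/6}. \tag{4.1}$$

Second, let $\mathcal L$ be the space of bounded real-linear operators on $L^2$. For $f,g\in L^q$ define

$$\mathcal N'(f)h=(V*|f|^2)h+2\big(V*\mathrm{Re}(\bar fh)\big)f,\qquad B(f,g)=\int_0^1\mathcal N'\big(f+\theta(g-f)\big)\,d\theta.$$

Then $\mathcal N(g)-\mathcal N(f)=B(f,g)(g-f)$. By (A.3) with exponents $(q,q,2)$ in any order, $B$ is a bounded quadratic map from $L^q\times L^q$ to $\mathcal L$. Consequently,

$$B:L^2(I;L^q)^2\to L^1(I;\mathcal L)\quad\text{is continuous, and}\quad\|B(u,\tilde u)\|_{L^1\mathcal L}\lesssim\|u\|_{L^2L^q}^2+\|\tilde u\|_{L^2L^q}^2. \tag{4.2}$$

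**Proposition 4.1.** *Let $u,\tilde u$ be mild solutions of $i\partial_tu=Au+\mathcal N(u)$ on a compact interval $I$, both bounded by $R$ in $Q$. Then*
$$\|u\|_{L^2(I;L^\ell)}^2\lesssim_{R,\ell}1+|I|,\qquad 2\le\ell<12, \tag{4.3}$$
*and*
$$\|u(t)-\tilde u(t)\|_2\le e^{C_R(1+|I|)}\|u(s)-\tilde u(s)\|_2,\qquad s,t\in I. \tag{4.4}$$

**Proof.** By (4.1), $F=\mathcal N(u)$ is continuous in $L^2$ and $\|F\|_2\lesssim R^3$. Proposition 3.2, applied on intervals of length at most $1$, gives (4.3).

The difference $d=\tilde u-u$ is a mild solution of $i\partial_td=Ad+B(u,\tilde u)d$. So (4.4) follows from (4.2), (4.3) and Lemma A.1. □

This proves the uniqueness assertions in both parts of the theorem.

# 5 Global Well-posedness

## 5.1 Data in the energy domain

The energy is

$$E(f)=\|f\|_Q^2+\tfrac12(\mathcal N(f),f)\ge\|f\|_Q^2.$$

By (4.1), its second term is continuous for the $L^2$ topology on bounded subsets of $Q$.

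**Proposition 5.1.** *For every $u_0\in Q$, equation (1.1) has a global mild solution with values in $Q$ and with constant mass and energy. The map $(t,u_0)\mapsto u(t)$ is continuous from $\mathbb R\times Q$ to $Q$.*

**Proof.** *Existence.* Consider the ordinary differential equation in $\Pi_KL^2$

$$i\partial_tu_K=Au_K+\Pi_K\mathcal N(u_K),\qquad u_K(0)=\Pi_Ku_0.$$

Since $V$ is even,

$$\tfrac d{dt}E(u_K)=2\,\mathrm{Re}\big(Au_K+\mathcal N(u_K),\partial_tu_K\big)=2\,\mathrm{Re}(i\partial_tu_K,\partial_tu_K)=0.$$

Thus the $u_K$ are global and uniformly bounded in $Q$. By the equation and (4.1), $\|A^{-1/2}\partial_tu_K\|_2$ is also uniformly bounded. The inequality $\|f\|_2^2\le\|f\|_Q\|A^{-1/2}f\|_2$ shows that the $u_K$ are equicontinuous in $L^2$.

By Arzelà–Ascoli, a subsequence converges in $L^2$, locally uniformly in time, to a function $u$ that is bounded in $Q$. Estimate (4.1) allows us to pass to the limit in the mild formulation. Weak lower semicontinuity of $\|\cdot\|_Q$ gives

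$$E(u(t))\le\lim_KE(\Pi_Ku_0)=E(u_0),\qquad t\in\mathbb R.$$

*Conservation laws.* Repeat the construction with initial datum $u(t)$. By (4.4) it produces $u(t+\cdot)$. Evaluating its energy inequality at time $-t$ gives $E(u_0)\le E(u(t))$, so the energy is constant. The mass is constant by (1.3).

*Continuity.* Let $t_n\to t$ and $u_{0,n}\to u_0$ in $Q$. The corresponding solutions $u_n$ are uniformly bounded in $Q$. By (4.4), $u_n(t_n)\to u(t)$ in $L^2$, and hence weakly in $Q$. Moreover,

$$E(u_n(t_n))=E(u_{0,n})\to E(u_0)=E(u(t)),$$

and the interaction terms converge. Therefore $\|u_n(t_n)\|_Q\to\|u(t)\|_Q$, and the convergence is strong in $Q$. □

Joint continuity implies continuity of $u_0\mapsto u\in C([-T,T];Q)$ for every $T$. Part b) of the theorem is proved.

## 5.2 Data in the domain

**Proposition 5.2.** *If $u_0\in\mathcal D(A)$, then $u\in C(\mathbb R;\mathcal D(A))\cap C^1(\mathbb R;L^2)$, and $w=\partial_tu$ is the mild solution of*
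$$i\partial_tw=Aw+\mathcal N'(u)w,\qquad w(0)=-i\big(Au_0+\mathcal N(u_0)\big). \tag{5.1}$$
*The map $u_0\mapsto u$ is continuous from $\mathcal D(A)$ to $C([-T,T];\mathcal D(A))$ for every $T$.*

**Proof.** The difference quotient $w_h=(u(\cdot+h)-u)/h$ is a mild solution of

$$i\partial_tw_h=Aw_h+B\big(u,u(\cdot+h)\big)w_h.$$

Since $u_0\in\mathcal D(A)$, the mild formulation shows that $w_h(0)\to-i(Au_0+\mathcal N(u_0))$ in $L^2$ as $h\to0$. By (4.3), $u\in L^2_{\rm loc}(\mathbb R;L^q)$, and translations are continuous in this space. So (4.2) gives $B(u,u(\cdot+h))\to\mathcal N'(u)$ in $L^1_{\rm loc}(\mathbb R;\mathcal L)$.

By Lemma A.1, $w_h$ converges in $L^2$, locally uniformly in time, to the solution $w$ of (5.1). Hence $u\in C^1(\mathbb R;L^2)$. Testing (1.1) against the eigenfunctions of $A$ shows that $u(t)\in\mathcal D(A)$ and

$$Au=iw-\mathcal N(u)\in C(\mathbb R;L^2). \tag{5.2}$$

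Now let $u_{0,n}\to u_0$ in $\mathcal D(A)$, and work on $[-T,T]$. By part b) and (4.1), $u_n\to u$ in $C_tQ$ and $\mathcal N(u_n)\to\mathcal N(u)$ in $C_tL^2$. Proposition 3.2, applied to $u_n-u$, gives $u_n\to u$ in $L^2_tL^q$. Then (4.2) and Lemma A.1 give $w_n\to w$ in $C_tL^2$, and (5.2) gives $Au_n\to Au$ in $C_tL^2$. □

## 5.3 Growth of the second-order energy

**Proposition 5.3.** *The solution in Proposition 5.2 satisfies (1.2).*

**Proof.** Constants may now depend on a bound for $\|u_0\|_Q$. By (5.2), (4.1) and conservation of energy, at all times

$$\|A^{-1/2}w\|_2\lesssim1,\qquad\big|\|Au\|_2-\|w\|_2\big|\lesssim1. \tag{5.3}$$

For an integer $n\ge0$, put $I=[n,n+1]$ and $M_n=(1+\|w(n)\|_2^2)^{1/2}$. Write $G=\mathcal N'(u)w$. By (4.2), (4.3) and Lemma A.1,

$$\sup_I\|w\|_2+\|G\|_{L^1(I;L^2)}\lesssim M_n. \tag{5.4}$$

Let $g=\bar uw$. Since $V$ is real and even,

$$\mathrm{Im}(G,w)=-2\int(V*\mathrm{Re}\,g)\,\mathrm{Im}\,g=-\mathrm{Im}\int(V*g)\,g.$$

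Thus (1.3) gives

$$M_{n+1}^2-M_n^2=-2\,\mathrm{Im}\,S(V),\qquad S(U):=\int_I\int_{\mathbb T^3}(U*g)\,g\,dx\,dt. \tag{5.5}$$

For $\lambda>0$ we split $V$ into $V_\le=V\mathbf 1_{\{V\le\lambda\}}$ and $V_>=V\mathbf 1_{\{V>\lambda\}}$.

*The bounded part.* Define $k(t,x,y)=V_\le(x-y)u(t,x)u(t,y)$. With inner products and norms in $L^2(\mathbb T^6)$,

$$S(V_\le)=\int_I(w\otimes w,k)\,dt,\qquad\|k\|_2\lesssim\lambda,\qquad\|\partial_tk\|_2\lesssim\lambda M_n\quad\text{on }I.$$

Let $\mathbf A=A\otimes1+1\otimes A$. The eigenvalues $\mu_j\geq 1$ of $A$ satisfy $\mu_j+\mu_l\ge\sqrt{\mu_j\mu_l}$, so

$$\|\mathbf A^{-1}(f_1\otimes f_2)\|_2\le\|A^{-1/2}f_1\|_2\,\|A^{-1/2}f_2\|_2.$$

By (5.3), the functions

$$Y=\mathbf A^{-1}(w\otimes w),\qquad X=\mathbf A^{-1}(G\otimes w+w\otimes G)$$

therefore satisfy $\|Y\|_2\lesssim1$ and $\|X\|_2\lesssim\|G\|_2$.

In the eigenbasis of $A$, equation (5.1) gives

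$$i\partial_t(w_jw_l)=(\mu_j+\mu_l)w_jw_l+G_jw_l+w_jG_l.$$

Dividing by $\mu_j+\mu_l$, we obtain $i\partial_tY=w\otimes w+X$. The right-hand side lies in $L^1(I;L^2(\mathbb T^6))$, so $Y$ is absolutely continuous. Integrating by parts and using (5.4),

$$|S(V_\le)|\le\Big|\big[(Y,k)\big]_n^{n+1}\Big|+\int_I|(Y,\partial_tk)|\,dt+\int_I|(X,k)|\,dt\lesssim\lambda M_n. \tag{5.6}$$

*The unbounded part.* If $p=\infty$, take $\lambda=1+\|V\|_\infty$, so that $V_>=0$. If $p<\infty$, let $r=p(1-1/\gamma)$. The assumption on $\gamma$ means that $\frac65<r<p$, and so $2r'<12$. We have $\|V_>\|_r^r\le\lambda^{r-p}\|V\|_p^p$. Hence (A.3), (4.3) and (5.4) give

$$|S(V_>)|\le\|V_>\|_r\int_I\|u\|_{2r'}^2\|w\|_2^2\,dt\lesssim\lambda^{1-p/r}M_n^2. \tag{5.7}$$

We choose $\lambda=M_n^{r/p}$, so that (5.6) and (5.7) are both $\lesssim M_n^{2-1/\gamma}$.

*Iteration.* In either case (5.5) becomes

$$M_{n+1}^2\le M_n^2\big(1+CM_n^{-1/\gamma}\big),$$

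with $C$ independent of $n$. Raising this to the power $\frac1{2\gamma}\le1$ yields $M_{n+1}^{1/\gamma}\le M_n^{1/\gamma}+C$. Thus $M_n\lesssim M_0+n^\gamma$. Together with (5.3) and (5.4), this is (1.2) for $t\ge0$. The same argument on the intervals $[-n-1,-n]$ treats $t\le0$. □

Propositions 4.1, 5.2 and 5.3 prove part a), and the theorem follows.

# Appendix A Analytic Tools

**Mollification.** If $f\in C^\alpha$ with $0<\alpha<1$, and $f_K$ is its convolution with a standard mollifier at scale $1/K$, then

$$\|f-f_K\|_\infty\lesssim K^{-\alpha}\|f\|_{C^\alpha},\qquad\|\nabla f_K\|_\infty\lesssim K^{1-\alpha}\|f\|_{C^\alpha}. \tag{A.1}$$

**Bernstein's inequality.** If $h=P_Kh$ and $1\le r\le s\le\infty$, then

$$\|h\|_s\lesssim K^{3(\frac1r-\frac1s)}\|h\|_r. \tag{A.2}$$

**Hölder–Young inequality.** If $1\le r\le\infty$, $r_1,r_2,r_3\in[2,\infty]$ and $\frac1{r_1}+\frac1{r_2}+\frac1{r_3}=\frac12+\frac1{r'}$, then

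$$\big\|(U*(f_1f_2))f_3\big\|_2\le\|U\|_r\|f_1\|_{r_1}\|f_2\|_{r_2}\|f_3\|_{r_3}. \tag{A.3}$$

**Lemma A.1.** *Let $I$ be a compact interval, $s\in I$, $w_s\in L^2$ and $B\in L^1(I;\mathcal L)$. The problem $i\partial_tw=Aw+Bw$, $w(s)=w_s$, has a unique mild solution. It satisfies*
$$\sup_I\|w\|_2\le e^{\|B\|_{L^1\mathcal L}}\|w_s\|_2,$$
*and depends continuously on $(w_s,B)$ in $C(I;L^2)$.*

**Proof.** Since $e^{-itA}$ is unitary, the $j$-th term of the Picard series is bounded by $\|B\|_{L^1\mathcal L}^j\|w_s\|_2/j!$. This gives existence and the bound. If $\tilde w$ solves the problem with data $(\tilde w_s,\tilde B)$, Grönwall's inequality gives

$$\sup_I\|w-\tilde w\|_2\le e^{\|\tilde B\|_{L^1\mathcal L}}\Big(\|w_s-\tilde w_s\|_2+\|B-\tilde B\|_{L^1\mathcal L}\sup_I\|w\|_2\Big).$$

This proves uniqueness and continuity. □

# Bibliography

[BD15] J. Bourgain, C. Demeter. The proof of the $l^2$ decoupling conjecture. *Ann. of Math.* 182, 2015.

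[BGT04] N. Burq, P. Gérard, N. Tzvetkov. Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds. *Amer. J. Math.* 126, 2004.

[Caz03] T. Cazenave. *Semilinear Schrödinger Equations.* Courant Lecture Notes 10, 2003.

[DJZ25] F. C. De Vecchi, X. Ji, I. Zachhuber. Stochastic Hartree NLS in 3d coming from a many-body quantum system with white noise potential. arXiv:2505.01157.

[DW18] A. Debussche, H. Weber. The Schrödinger equation with spatial white noise potential. *Electron. J. Probab.* 23, 2018.

[GM13] M. Grillakis, M. Machedon. Beyond mean field: on the role of pair excitations in the evolution of condensates. *J. Fixed Point Theory Appl.* 14, 2013.

[GUZ20] M. Gubinelli, B. Ugurcan, I. Zachhuber. Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions. *Stoch. PDE: Anal. Comp.* 8, 2020.

[HL15] M. Hairer, C. Labbé. A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$. *Electron. Commun. Probab.* 20, 2015.

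[Kat87] T. Kato. On nonlinear Schrödinger equations. *Ann. Inst. H. Poincaré Phys. Théor.* 46, 1987.

[KoT03] H. Koch, N. Tzvetkov. On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$. *Int. Math. Res. Not.*, 2003.

[KT98] M. Keel, T. Tao. Endpoint Strichartz estimates. *Amer. J. Math.* 120, 1998.

[Lab19] C. Labbé. The continuous Anderson Hamiltonian in $d\le3$. *J. Funct. Anal.* 277, 2019.

[Mac26] S. Mackowiak. A simple derivation of Anderson-Hartree equations with harmonic potential. arXiv:2608.22437.

[MO25] A. Mouzard, E. M. Ouhabaz. A simple construction of the Anderson operator via its quadratic form in dimensions two and three. *C. R. Math.* 363, 183–197, 2025.

[MvZ22] T. Matsuda, W. van Zuijlen. Anderson Hamiltonians with singular potentials. arXiv:2211.01199.

[MZ24] A. Mouzard, I. Zachhuber. Strichartz inequalities with white noise potential on compact surfaces. *Anal. PDE* 17, 2024.

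[MZ26] A. Mouzard, I. Zachhuber. Nonlinear Schrödinger equations with spatial white noise potential on full space for $d\le3$. arXiv:2604.15226.

[PTV17] F. Planchon, N. Tzvetkov, N. Visciglia. On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds. *Anal. PDE* 10, 2017.

[Sha85] J. Shatah. Normal forms and quadratic nonlinear Klein–Gordon equations. *Comm. Pure Appl. Math.* 38, 1985.

[Str77] R. S. Strichartz. Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. *Duke Math. J.* 44, 1977.

[Zac19] I. Zachhuber. Local and global well-posedness of 2d periodic multiplicative stochastic NLS. arXiv:1911.01982.
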